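\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Clustered polynomials and orbital entanglement]{Clustered Polynomials, Orbital Entanglement, and $q$-Supernomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the levels in the orbital entanglement spectrum of the Read--Rezayi quantum Hall states at finite size. For every cluster size $k$ and every Jastrow exponent $M$, their generating function is bounded by an explicit $q$-supernomial coefficient, with equality once the system is large enough. For $M\ge2$, equality holds in a range of cuts that grows linearly with the system. For the Laughlin states at filling $1/m$ we obtain the upper bound conjectured by Hermanns, Chandran, Regnault, and Bernevig for all $m$. We show that it is attained in a linear range for all $m$, and at every cut for $m=2,3$.
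\end{abstract}
\maketitle

\section{Introduction and statement of results}

Model wave functions of the fractional quantum Hall effect are symmetric or antisymmetric polynomials with prescribed vanishing along diagonals. Li and Haldane \cite{LH} arranged their coefficients into matrices and observed that, in low degree, the ranks of these matrices are coefficients of characters of conformal field theories. In higher degree the ranks are smaller, because only finitely many orbitals are available. This paper determines these finite-size ranks.

Let $\Delta(\bm z):=\prod_{i<j}(z_i-z_j)$. Fix integers $k,r\ge1$ and $M\ge0$, and put $N:=kr$. The \emph{Read--Rezayi state} \cite{RR}, in the form found in \cite{CGT}, is
\[
\Psi:=\Delta^MP_r,\qquad P_r(z_1,\dots,z_N):=\sum_{(Z_1,\dots,Z_k)}\Delta(Z_1)^2\cdots\Delta(Z_k)^2,
\]
where the sum runs over all ways to divide the variables into $k$ labeled sets of size $r$. Its degree in each variable is $N_\phi:=M(N-1)+2(r-1)$. The case $k=1$ is the \emph{Laughlin state} $\Delta^m$ with $m=M+2$, and $k=2$ is the \emph{Moore--Read state}.

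Choose $a,b\ge1$ with $a+b=N$ and a \emph{cut} $1\le\ell\le N_\phi$. Expand
\[
\Psi(x_1,\dots,x_a,y_1,\dots,y_b)=\sum_{\bm\alpha,\bm\beta}c_{\bm\alpha,\bm\beta}\,\bm x^{\bm\alpha}\bm y^{\bm\beta}.
\]
Let $\rho_d$ be the rank of the matrix $(c_{\bm\alpha,\bm\beta})$ whose rows satisfy $|\bm\alpha|=d$ and $\alpha_i<\ell$ for all $i$, and whose columns satisfy $\beta_j\ge\ell$ for all $j$. This is the number of levels of the \emph{orbital entanglement spectrum} with $a$ particles of total momentum $d$ in the first $\ell$ orbitals (see \cite[Section III]{CHRB}). We study
\[
R(q):=\sum_d\rho_d\,q^{d-M\binom a2}.
\]

Hermanns, Chandran, Regnault, and Bernevig \cite{HCRB} conjectured that for Laughlin states this series is governed by Gaussian binomial coefficients, and they left the non-abelian case $k\ge2$ as an open problem. In \cite{CHRB} the same authors compared $\rho_d$ with the rank of the matrix without the conditions involving $\ell$, in a window of small $d$ where the cut has no effect. For Laughlin states the latter rank is determined by a recent theorem of Raicu, Sam, Weyman, and Yang \cite{RSWY} on powers of binary forms. Neither result describes the effect of the cut.

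Write $\qb{n}{j}$ for the Gaussian binomial coefficient, which we take to be zero unless $0\le j\le n$. Our answer is a \emph{$q$-supernomial coefficient} (compare \cite{SW}),
\[
S_{k,a,L}(q):=\sum_{\substack{n_1\ge\dots\ge n_k\ge0\\ n_1+\dots+n_k=a}}q^{\sum_{s}n_s(n_s-1)}\qb{L}{n_1}\qb{n_1}{n_2}\cdots\qb{n_{k-1}}{n_k}.
\]
Inequalities between polynomials are meant coefficientwise.

\begin{theorem}\label{main}
Let $L:=\ell-\lceil M/2\rceil(a-1)$. Then
\[
R(q)\le S_{k,a,L}(q).
\]
Equality holds in each of the following cases:
\begin{enumerate}
\item $N\ge2ka$ and $\ell\le\lfloor M/2\rfloor(b-1)$;
\item $N\ge k(a+1)(\ell+1)$;
\item $M=0$ and $\ell<r$.
\end{enumerate}
\end{theorem}

Part (2) gives the complete level counting for every $k$, $M$, $a$, and $\ell$ in a large system. For $M\ge2$, part (1) lets $a$ and $\ell$ be proportional to $N$.

\begin{example*}
Take the Moore--Read state with $M=3$, and let $a=4$ and $\ell=10$. Then $L=4$, and for every even $N\ge16$,
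\[
R(q)=q^4\left(1+q+3q^2+3q^3+4q^4+3q^5+2q^6+q^7+q^8\right).
\]
\end{example*}

For the Laughlin state $\Delta^m$ we can say more. Put $E(q):=q^{-a(a-1)}R(q)$ and
\[
h_A:=\ell-1-\left\lceil \tfrac m2\right\rceil(a-1),\qquad h_B:=N_\phi-\ell-\left\lceil \tfrac m2\right\rceil(b-1).
\]

\begin{theorem}\label{laughlin}
Let $\Psi=\Delta^m$ with $m\ge2$.
\begin{enumerate}
\item We have $E(q)\le\qb{a+h_A}{a}$ and $E(q)\le\qb{b+h_B}{b}$.
\item If $\ell\le\lfloor m/2\rfloor(b-1)$, then $E(q)=\qb{a+h_A}{a}$.
\item If $m\in\{2,3\}$, then $E(q)$ equals the smaller of the two bounds for all $a$, $b$, and $\ell$.
\end{enumerate}
\end{theorem}

Part (1) is the bound conjectured in \cite[equations (1) and (2)]{HCRB}. Part (2) contains the prediction made there for $b\to\infty$, and part (3) is the prediction for $m=2,3$. For $m\ge4$, equality is also expected in \cite{HCRB} whenever one bound dominates the other. We do not prove this in full; see Section 6.

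Both theorems rest on the computation of a Hilbert series. Let $\Lambda_a$ be the ring of complex symmetric polynomials in $x_1,\dots,x_a$. Let $I_k\subseteq\Lambda_a$ be the ideal of \emph{clustered polynomials}, those that vanish whenever $k+1$ variables coincide; thus $I_k=\Lambda_a$ if $a\le k$. We abbreviate $(\bm x^\ell):=(x_1^\ell,\dots,x_a^\ell)\subseteq\C[\bm x]$.

\begin{theorem}\label{hilbert}
For all $k,a,\ell\ge1$ and $M\ge0$, the image of $\Delta^MI_k$ in $\C[\bm x]/(\bm x^\ell)$ has Hilbert series
\[
q^{M\binom a2}S_{k,a,L}(q),\qquad L=\ell-\lceil M/2\rceil(a-1).
\]
\end{theorem}

The case $M=0$ is known. Indeed, $I_k$ is dual to the degree $a$ part of the arc algebra of $\C[x]/(x^{k+1})$ \cite{FS}, and its image is dual to the corresponding part of the subalgebra generated by the first $\ell$ jet coordinates. That subalgebra has dimension $(k+1)^\ell$ \cite{AP}, and the supernomials are characters of fusion products \cite{FF}. To treat all $M$, we show that the polynomials killed by $\Delta^M$ form a complete intersection ideal. We then deform this ideal to the one for $M=0$, and a Cohen--Macaulay property shows that the deformation is flat modulo $I_k$.

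Section 2 collects tools and gives a short proof of the case $M=0$. Theorem \ref{hilbert} is proved in Section 3, Theorem \ref{main} in Section 4, and Theorem \ref{laughlin} in Section 5. Section 6 describes what remains open.

\section{Preliminaries}

We write $\Lambda:=\Lambda_a$ and let $\fm$ be its homogeneous maximal ideal. The subspace of elements of degree at most $D$ in each variable is $\Lambda^{\le D}$. The symbols $e_n$, $h_n$, $p_n$, and $s_\mu$ have their usual meaning \cite{Mac}.

\subsection{Two facts on symmetric polynomials}

\begin{lemma}\label{positive}
Let $0\ne f\in\Lambda_n$ have degree at most $D$ in each variable. Then $\Delta^Mf$ contains a monomial all of whose exponents lie between $\lfloor M/2\rfloor(n-1)$ and $\lceil M/2\rceil(n-1)+D$.
\end{lemma}

\begin{proof}
Write $M=2\gamma+\varepsilon$ with $\varepsilon\in\{0,1\}$, and set $g:=(x_1\cdots x_n)^{\gamma(n-1)}\Delta^\varepsilon f$. On the torus $|x_i|=1$ we have $\Delta^2=\pm(x_1\cdots x_n)^{n-1}|\Delta|^2$. Hence $\Delta^Mf\,\overline g=\pm|\Delta|^{2\gamma+2\varepsilon}|f|^2$ has nonzero integral, so $\Delta^Mf$ and $g$ share a monomial. All exponents of $g$ lie in the stated range.
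\end{proof}

By \cite[Theorem 1.4]{RSWY}, no nonzero form of degree $a\le n$ in the coefficients of a polynomial of degree at most $Kn$ vanishes on all $K$-th powers. A nonzero linear functional on $\Lambda^{\le Kn}$, evaluated at $\prod_iF(x_i)$, is a nonzero form of degree $a$ in the coefficients of $F$. So their theorem can be stated as follows.

\begin{proposition}[Raicu--Sam--Weyman--Yang]\label{powers}
If $K\ge1$ and $n\ge a$, then the polynomials $\prod_{i=1}^a\prod_{j=1}^n(x_i-t_j)^K$ with $\bm t\in\C^n$ span $\Lambda^{\le Kn}$.
\end{proposition}

\subsection{Durfee dissections}

We use a variant of Andrews' dissection \cite{An}. Given $\pi=(\pi_1\ge\dots\ge\pi_a\ge0)$, let $n_1$ be the largest $n\le a$ with $\pi_n\ge n-1$. Call the first $n_1$ parts a \emph{block}, remove them, and repeat. Let $\mathcal D_{k,a}$ be the set of $\pi$ with at most $k$ blocks, and set $n_s:=0$ if there is no $s$-th block. The parts of the first block are at least $n_1-1$, and for $s\ge2$ those of the $s$-th block lie in $[n_s-1,n_{s-1}-1]$. Conversely, any choice of blocks with these properties occurs. Therefore
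\begin{equation}\label{durfee}
S_{k,a,L}(q)=\sum_{\pi\in\mathcal D_{k,a},\ \pi_1<L}q^{|\pi|}.
\end{equation}
By its definition, $S_{k,a,L}(1)$ counts the multisets of size $a$ on an $L$-element set with all multiplicities at most $k$.

\subsection{Hankel minors and the case $M=0$}

The linear map $\bm x^{\bm\alpha}\mapsto u_{\alpha_1}\cdots u_{\alpha_a}$ restricts to an isomorphism $f\mapsto\widehat f$ from $\Lambda$ to the forms of degree $a$ in $u_0,u_1,\dots$. Reduction modulo $(\bm x^L)$ corresponds to setting $u_j=0$ for $j\ge L$. An $n\times n$ minor of the Hankel matrix $(u_{i+j})_{i,j\ge0}$ corresponds, up to the factor $n!$, to a product of two alternants in $n$ variables. Such a product vanishes when two variables coincide. By the pigeonhole principle, any product of at most $k$ minors of total size $a$ thus lies in $\widehat{I_k}$.

For a block $(\lambda_1,\dots,\lambda_n)$, the determinant $\det(u_{\lambda_i-i+j})_{1\le i,j\le n}$ is the Hankel minor with rows $\lambda_i-i+1$ and columns $0,\dots,n-1$. For $\pi\in\mathcal D_{k,a}$, let $F_\pi\in\widehat{I_k}$ be the product of these determinants over the blocks of $\pi$.

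For $T\in\Lambda[z]$ define the ideal
\[
J(T):=\Big(\sum_{i=1}^ax_i^jT(x_i)\ :\ j\ge0\Big)\subseteq\Lambda.
\]
It depends only on $T$ modulo $\omega(z):=\prod_i(z-x_i)$, and it is generated by the elements with $j<a$. If $T\in\C[z]$, its zeros are the multisets of size $a$ supported on the roots of $T$. In particular, for $L\ge1$, the ideal $J(z^L)=(p_L,\dots,p_{L+a-1})$ is a complete intersection, and its quotient has Hilbert series $\qb{L+a-1}{a}$. It is contained in $\Lambda\cap(\bm x^L)$, whose quotient has the same Hilbert series. Hence
\begin{equation}\label{J0}
J(z^L)=\Lambda\cap(\bm x^L).
\end{equation}

\begin{lemma}\label{base}
Let $L\ge1$. After setting $u_j=0$ for $j\ge L$, the $F_\pi$ with $\pi\in\mathcal D_{k,a}$ and $\pi_1<L$ form a basis of the image of $\widehat{I_k}$. Moreover, $\dim\Lambda/(I_k+J(z^L))$ equals the number $\nu$ of multisets of size $a$ on an $L$-element set with some multiplicity greater than $k$.
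\end{lemma}

\begin{proof}
Give $u_j$ the weight $j^2$. By the rearrangement inequality, the diagonal term is the unique term of least weight in each block determinant. So $F_\pi$ equals $u_{\pi_1}\cdots u_{\pi_a}$ plus monomials of larger weight, and the stated elements are independent. By \eqref{durfee} and \eqref{J0},
\[
\dim\Lambda/(I_k+J(z^L))\le\binom{L+a-1}{a}-S_{k,a,L}(1)=\nu.
\]
On the other hand, $I_k+J(z^L-1)$ has at least $\nu$ zeros, and its ideal of leading forms contains $I_k+J(z^L)$. This gives the reverse inequality, and both claims follow.
\end{proof}

\section{Jastrow factors and the proof of Theorem \ref{hilbert}}

Define $g_n^\theta\in\Lambda$ by $\prod_i(1-x_iz)^{-\theta}=\sum_{n\ge0}g_n^\theta z^n$, where $\theta$ is a superscript and not a power. For $L\ge0$ let
\[
T_{\theta,L}(z):=\sum_{j=0}^Lg^\theta_{L-j}z^j,\qquad J_{\theta,L}:=J(T_{\theta,L}).
\]
The coefficients of $T_{\theta,L}$ are polynomials in $\theta$, and $T_{0,L}=z^L$. Related ideals, with negative rational $\theta$, occur in the theory of rational Cherednik algebras \cite{Go}.

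\begin{lemma}\label{ci}
If $\theta>0$ and $L\ge0$, then $J_{\theta,L}=(g_n^\theta:n\ge L)$. If $\theta\ge0$ and $L\ge1$, then $\Lambda/J_{\theta,L}$ has Hilbert series $\qb{L+a-1}{a}$.
\end{lemma}

\begin{proof}
The case $\theta=0$ was treated above, so let $\theta>0$. Newton's identity reads $\sum_{i=1}^np_ig^\theta_{n-i}=ng^\theta_n/\theta$. It shows that the generator of $J_{\theta,L}$ with $j=0$ is $(a+L/\theta)g^\theta_L$, and that the generator with $j\ge1$ is
\[
\frac{L+j}{\theta}g^\theta_{L+j}-\sum_{i=1}^{j-1}p_ig^\theta_{L+j-i}.
\]
This proves the first claim. At a zero of $J_{\theta,L}$ the series $\prod_i(1-x_iz)^{-\theta}$ is a polynomial, which forces $\bm x=\bm0$. So the first $a$ generators, of degrees $L,\dots,L+a-1$, form a regular sequence.
\end{proof}

\begin{proposition}\label{colon}
Let $\theta=\lceil M/2\rceil$ and $L=\ell-\theta(a-1)$. The ideal $\{f\in\Lambda:\Delta^Mf\in(\bm x^\ell)\}$ equals $\Lambda$ if $L\le0$. If $L\ge1$, it equals $J_{\theta,L}$, and $\Lambda=\Lambda^{\le L-1}\oplus J_{\theta,L}$.
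\end{proposition}

\begin{proof}
For $M=0$ this follows from \eqref{J0}, so assume $M\ge1$. Lagrange interpolation gives $\sum_ix_i^j/\omega'(x_i)=h_{j-a+1}$ for $j\ge0$. Hence, for all integers $\vartheta,n\ge0$,
\begin{equation}\label{lagrange}
g_n^{\vartheta+1}=\sum_{i=1}^a\frac{T_{\vartheta,n+a-1}(x_i)}{\omega'(x_i)}.
\end{equation}
Since $\omega'(x_i)$ divides $\Delta$, the case $\vartheta=0$ shows that $\Delta g^1_n\in(\bm x^{n+a-1})$. Next, $\Delta^2/\omega'(x_1)$ is a polynomial symmetric in $x_2,\dots,x_a$. So there is $V\in\Lambda[z]$ with $\Delta^2/\omega'(x_i)=V(x_i)$ for all $i$, and \eqref{lagrange} yields $\Delta^2g_n^{\vartheta+1}\in J_{\vartheta,n+a-1}$. By Lemma \ref{ci} and induction on $\vartheta$,
\[
\Delta^{2\vartheta-1}g_n^\vartheta\in\big(\bm x^{n+\vartheta(a-1)}\big)\qquad(\vartheta\ge1,\ n\ge0).
\]
As $M\ge2\theta-1$, our ideal contains $g_n^\theta$ for all $n\ge\max(L,0)$. If $L\le0$, it contains $1$. If $L\ge1$, it contains $J_{\theta,L}$, and by Lemma \ref{positive} it meets $\Lambda^{\le L-1}$ only in zero. By Lemma \ref{ci}, the dimension of $\Lambda^{\le L-1}$ is the codimension of $J_{\theta,L}$, which finishes the proof.
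\end{proof}

We now vary $\theta$. The ring $A_0$ below is the coordinate ring of the logarithmic characteristic variety of the discriminant. The use of the Cohen--Macaulay property of such varieties to conserve a multiplicity goes back to Bruce and Roberts \cite{BR}. Here we need it modulo $I_k$.

\begin{proposition}\label{flat}
The following hold.
\begin{enumerate}
\item For $L\ge1$, the Hilbert series of $\Lambda/(I_k+J_{\theta,L})$ is the same for all $\theta\ge0$.
\item We have $I_k\cap(\bm x^a)\subseteq\fm I_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both claims are clear if $a\le k$, so let $a>k$. Introduce variables $c_0,\dots,c_{a-1}$ with $\deg c_j=a-j$, and put $C(z):=z^a+\sum_jc_jz^j$. For $I\in\{0,I_k\}$ define
\[
A_I:=\Lambda[\bm c]\Big/\Big(I,\ \sum_ix_i^jC(x_i)\ (j\ge0)\Big).
\]
Given $T\in\Lambda[z]$, write $T\equiv z^a+\sum_{j<a}\tau_jz^j$ modulo $\omega$, with $\tau_j\in\Lambda$. Then
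\begin{equation}\label{special}
A_I/(c_j-\tau_j:0\le j<a)=\Lambda/(I+J(T)).
\end{equation}

We claim that $A_I$ is a finite free $\C[\bm c]$-module. Let $\nu_I:=\dim\Lambda/(I+J(z^a))$. By \eqref{special} and the graded Nakayama lemma, $A_I$ is generated over $\C[\bm c]$ by $\nu_I$ elements. Now specialize $\bm c$ so that $C$ has $a$ distinct roots. The number $\nu_0$ counts all multisets of size $a$ on these roots. By Lemma \ref{base}, $\nu_{I_k}$ counts those with a multiplicity greater than $k$. These multisets are points of the respective fibers. So $A_I$ has generic rank at least $\nu_I$, which proves the claim.

(1) Let $t$ be an indeterminate of degree zero, and set $B:=\Lambda[t]/(I_k+J(T_{t,L}))$. As in \eqref{special}, $B$ is the quotient of $A_{I_k}[t]$ by $a$ elements $c_j-\tau_j$, now with $\tau_j\in\Lambda[t]$. Fix $\theta\ge0$. By Lemma \ref{ci}, $B/(t-\theta)$ is an Artinian local ring. Let $\mathfrak n$ be the corresponding maximal ideal of $A_{I_k}[t]$.

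By the claim, $A_{I_k}[t]_{\mathfrak n}$ is Cohen--Macaulay of dimension $a+1$. The elements $c_j-\tau_j$ and $t-\theta$ form a system of parameters, hence a regular sequence. So $t-\theta$ is not a zero divisor on $B_{\mathfrak n}$. Its annihilator in $B$ is supported only at $\mathfrak n$, and is therefore zero. Thus each graded piece $B_d$ is a finitely generated $\C[t]$-module without $(t-\theta)$-torsion. The dimension of $B_d/(t-\theta)B_d$ is then the rank of $B_d$, which does not depend on $\theta$.

(2) Since $A_{I_k}=A_0/I_kA_0$ is free over $\C[\bm c]$, we have $I_kA_0\cap(\bm c)A_0=(\bm c)I_kA_0$. If $f\in I_k\cap(\bm x^a)$, then its class in $A_0$ lies in this intersection, by \eqref{J0} and \eqref{special}. Taking $T=0$ in \eqref{special} gives a $\Lambda$-algebra map $A_0\to\Lambda$ that sends $c_j$ to $\pm e_{a-j}\in\fm$. Applying it shows that $f\in\fm I_k$.
\end{proof}

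\begin{proof}[Proof of Theorem \ref{hilbert}]
If $L\le0$, then the image is zero by Proposition \ref{colon}, and so is $S_{k,a,L}$. Otherwise multiplication by $\Delta^M$ identifies the image with
\begin{equation}\label{Q}
Q:=I_k/(I_k\cap J_{\theta,L}),\qquad\theta=\lceil M/2\rceil.
\end{equation}
The Hilbert series of $Q$ is the difference of those of $\Lambda/J_{\theta,L}$ and $\Lambda/(I_k+J_{\theta,L})$. By Lemma \ref{ci} and Proposition \ref{flat}, it is unchanged if we replace $\theta$ by $0$ and keep $L$. It then equals $S_{k,a,L}(q)$ by Lemma \ref{base} and \eqref{durfee}.
\end{proof}

\section{Read--Rezayi states and the proof of Theorem \ref{main}}

We must show that the coefficients of $\Psi$ fill the space $Q$. We begin without Jastrow factors.

\begin{lemma}\label{gram}
Let $1\le a\le kr$. The coefficients of the monomials $\bm y^{\bm\beta}$ in $P_r(\bm x,\bm y)$ with all $\beta_j\ge r-1$ span $I_k$ modulo $I_k\cap(\bm x^r)$.
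\end{lemma}

\begin{proof}
These coefficients lie in $I_k$; let $W$ be their span. In $kr$ variables, $\widehat{P_r}(\bm u)$ is a nonzero multiple of $\det(H(\bm u))^k$, where $H(\bm u):=(u_{r-1+i-j})_{0\le i,j<r}$ is the Hankel matrix with its columns reversed. So for every $\bm v$ with $v_j=0$ for $j<r-1$, the part of degree $a$ in $\bm u$ of $\det(H(\bm u)+H(\bm v))^k$ lies in $\widehat W$.

Set $u_j=0$ for $j\ge r$. Then $H(\bm u)$ is upper triangular, while $H(\bm v)$ is an arbitrary lower triangular Toeplitz matrix. Given $\bm w=(w_0,\dots,w_{r-1},0,\dots)$ with $w_{r-1}\ne0$, choose $\bm v$ so that $H(\bm v)^{-1}=H(\bm w)^T$. Up to a nonzero constant, $\det(H(\bm u)+H(\bm v))$ then equals
\[
\det\left(1+H(\bm w)^TH(\bm u)\right)=\sum_{|X|=|Y|}H_{X,Y}(\bm w)H_{X,Y}(\bm u),
\]
where $H_{X,Y}$ is the minor with row set $X$ and column set $Y$. Hence the image of $\widehat W$ contains $\sum_\kappa\Phi_\kappa(\bm w)\Phi_\kappa(\bm u)$, where $\Phi_\kappa$ runs over the products of $k$ possibly empty minors of total size $a$.

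Suppose that a linear functional $\phi$ kills this image. Then $\sum_\kappa\phi(\Phi_\kappa)\Phi_\kappa=0$. The $\Phi_\kappa$ have real coefficients, so applying the conjugate functional gives $\sum_\kappa|\phi(\Phi_\kappa)|^2=0$. Thus the image contains every $\Phi_\kappa$. Up to sign these include all $F_\pi$ with $\pi_1<r$, and Lemma \ref{base} completes the proof.
\end{proof}

Now write
\[
\Psi(\bm x,\bm y)=\Delta(\bm x)^M\Delta(\bm y)^MG_r(\bm x,\bm y),\qquad G_r:=P_r(\bm x,\bm y)\prod_{i,j}(x_i-y_j)^M.
\]
Let $V_r\subseteq I_k$ be the span of the polynomials $G_r(\cdot,\bm y)$ with $\bm y\in\C^{kr-a}$. The span is unchanged if $\bm y$ is restricted to a Zariski dense subset.

\begin{lemma}\label{span}
Let $L\ge1$. If $r\ge2a$ and $(kM+2)(r-a)\ge L-1$, then $V_r$ maps onto the space $Q$ of \eqref{Q}.
\end{lemma}

\begin{proof}
By Lemma \ref{gram} with $r=a$ and Proposition \ref{flat} (2), the polynomials $P_a(\cdot,\bm y)$ span $I_k/\fm I_k$. If all $y_j\ne0$, then $\prod_{i,j}(x_i-y_j)^M$ is a nonzero constant modulo $\fm$. So $V_a$ also spans $I_k/\fm I_k$. By Nakayama's lemma, $V_a$ generates $Q$ over the Artinian local ring $\Lambda/J_{\theta,L}$. By Proposition \ref{colon}, the products $V_a\cdot\Lambda^{\le L-1}$ therefore span $Q$.

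It is immediate from the definition that
\[
P_{n+1}(\bm z,\underbrace{t,\dots,t}_{k})=k!\,P_n(\bm z)\prod_i(z_i-t)^2.
\]
Specialize the last $k(r-a)$ variables of $G_r$ to $t_1,\dots,t_{r-a}$, each taken $k$ times. The result is
\[
G_a(\bm x,\bm y)\prod_{i=1}^a\prod_{j=1}^{r-a}(x_i-t_j)^{kM+2}
\]
times a nonzero polynomial in $\bm y$ and $\bm t$. Since $r-a\ge a$, Proposition \ref{powers} gives $V_r\supseteq V_a\cdot\Lambda^{\le(kM+2)(r-a)}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The column indexed by $\bm\beta$ is the coefficient of $\bm y^{\bm\beta}$ in $\Psi$, reduced modulo $(\bm x^\ell)$. It lies in the image of $\Delta^MI_k$, so Theorem \ref{hilbert} gives the inequality. Equality holds exactly when the columns span this image. In case (3) they do, by Lemma \ref{gram}.

In cases (1) and (2) we may assume that $L\ge1$. In both cases $r\ge2a$. In case (1) we have $(kM+2)(r-a)\ge MN/2\ge\ell$, and in case (2) we have $r-a\ge\ell$. So Lemma \ref{span} applies. Let $\phi$ be a nonzero linear functional on a graded piece $Q_e$, extended by zero to the other degrees. By Lemma \ref{span},
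\[
f(\bm y):=\phi(G_r(\cdot,\bm y))
\]
is a nonzero homogeneous clustered polynomial in $b$ variables. The value of $\phi$ on the column $\bm\beta$ is the coefficient of $\bm y^{\bm\beta}$ in $\Delta^Mf$. So it suffices to show that
\begin{equation}\label{goal}
\Delta^Mf\text{ contains a monomial with all exponents at least }\ell.
\end{equation}
In case (1) this follows from Lemma \ref{positive}.

In case (2), put $D:=2(r-1)+Ma$ and
\[
f^*(\bm y):=(y_1\cdots y_b)^Df(1/y_1,\dots,1/y_b).
\]
This is again a nonzero clustered polynomial. Since $\deg G_r=Mab+N(r-1)$, its degree is $e^*:=(r-1)(b-a)+e$. Statement \eqref{goal} is equivalent to $\Delta^Mf^*\notin(\bm y^{\ell'})$, where $\ell':=N_\phi+1-\ell$. Set
\[
L':=\ell'-\lceil M/2\rceil(b-1)\ge2r-1-\ell.
\]
By Lemma \ref{base} with $L$ large, the dimension of the space of clustered polynomials of degree $e^*$ in $b$ variables is the number of $\pi\in\mathcal D_{k,b}$ with $|\pi|=e^*$. By Theorem \ref{hilbert}, multiplication by $\Delta^M$ modulo $(\bm y^{\ell'})$ is injective on this space provided that each such $\pi$ has $\pi_1<L'$.

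Write the block sizes of $\pi$ as $n_s=r-\delta_s$, so that $\sum_s\delta_s=a$. Then
\[
e^*\ge\sum_sn_s(n_s-1)+\pi_1-(n_1-1)=(r-1)(b-a)+\sum_s\delta_s(\delta_s-1)+\delta_1+\pi_1-r+1.
\]
As $\sum_s\delta_s(\delta_s-1)+\delta_1\ge0$ and $e\le a(\ell-1)$, we obtain
\[
\pi_1\le r-1+a(\ell-1)<2r-1-\ell\le L'.
\]
This proves \eqref{goal}.
\end{proof}

\section{Laughlin states and the proof of Theorem \ref{laughlin}}

The identity $(z_1\cdots z_N)^{N_\phi}\Delta(1/\bm z)^m=\pm\Delta(\bm z)^m$ shows that $E(q)$ is unchanged under
\begin{equation}\label{swap}
(a,b,\ell)\mapsto(b,a,N_\phi+1-\ell).
\end{equation}
This substitution exchanges $h_A$ and $h_B$. The central cuts for $m=3$ need an additional argument, which we give first.

\begin{proposition}\label{cube}
If $m=3$ and $\ell=N+a-1$, that is, $h_A=b$, then $E(1)\ge\binom Na$.
\end{proposition}

\begin{proof}
Let $\Sym$ be the ring of symmetric functions with the bilinear Hall inner product, and let $\Omega(X,Y):=\prod_{i,j}(1-X_iY_j)^{-1}$. Define
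\[
\mathcal E(X,Y):=\Omega(X,Y)^{-1}\int|\Delta(\bm z)|^4\,\Omega(X,\bm z)\,\Omega(Y,\overline{\bm z}),
\]
where the integral is over the torus $|z_1|=\dots=|z_N|=1$ with its Haar probability measure.

\smallskip
\emph{Step 1: the rank of $\mathcal E$.} Consider the $N\times N$ matrix whose $n$-th row has the entries $z_n^b/(1-x_iz_n)$ for $i\le a$ and $z_n^{b-1}/(1-y_j/z_n)$ for $j\le b$. By Cauchy's formula its determinant is
\[
\pm\Delta(\bm x)\Delta(\bm y)\Delta(\bm z)\,\Omega(\bm x,\bm y)^{-1}\Omega(\bm x,\bm z)\,\Omega(\bm y,\overline{\bm z}).
\]
Multiply by $|\Delta(\bm z)|^4/\Delta(\bm z)=\Delta(\bm z)^3(z_1\cdots z_N)^{2-2N}$ and integrate. This gives
\[
\Delta(\bm x)\Delta(\bm y)\mathcal E(\bm x,\bm y)=\pm N!\sum_{\alpha_i<\ell\le\beta_j}c_{\bm\alpha,\bm\beta}\prod_ix_i^{\ell-1-\alpha_i}\prod_jy_j^{\beta_j-\ell}.
\]
Hence $E(1)$ is the dimension of the space $\mathcal C\subseteq\Lambda$ spanned by the coefficients of $\mathcal E(\bm x,\bm y)$ with respect to $y_1,\dots,y_b$.

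\smallskip
\emph{Step 2: a triangular operator.} The kernel $\Omega(X,Y)^{-1/2}$ is diagonal in the power sum basis, with nonzero entries. So there is a unique degree-preserving operator $\mathcal S$ on $\Sym$, acting in $X$, such that
\begin{equation}\label{defS}
\mathcal E(X,Y)=\mathcal S\,\Omega(X,Y)^{-1/2}.
\end{equation}
We claim that, for a constant $\kappa\ne0$ and all $\mu$ with $\mu_1\le N$,
\begin{equation}\label{tri}
\mathcal Ss_\mu=\kappa\prod_{j=1}^N\left(2(N-j)+1-\mu'_j\right)s_\mu+\sum_{\nu<\mu}d_{\mu\nu}s_\nu
\end{equation}
with scalars $d_{\mu\nu}$. Here $\mu'$ is the conjugate partition and $<$ is the dominance order.

To see this, consider the Sekiguchi operators in $\bm w=(w_1,\dots,w_N)$,
\[
D_\pm:=\Delta(\bm w)^{-1}\sum_{\sigma\in\mathfrak S_N}\sgn(\sigma)\prod_{i=1}^Nw_i^{N-\sigma(i)}\left(2(N-\sigma(i))+1\pm w_i\frac{\partial}{\partial w_i}\right).
\]
They send $s_\lambda(\bm w)$ to $\prod_j(2(N-j)+1\pm\lambda_j)s_\lambda(\bm w)$ plus lower terms. The Jack polynomials with parameter $\alpha=\frac12$ are eigenfunctions of $D_+$ (see \cite[VI.3, Example 3, and VI.10]{Mac}). They are orthogonal for the weight $|\Delta|^4$, and their Cauchy kernel is $\Omega^2$. So they also diagonalize the operator
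\[
f\mapsto\int|\Delta(\bm z)|^4f(\bm z)\,\Omega(\bm w,\overline{\bm z})^2.
\]
By the norm formula \cite[VI, (10.35)--(10.37)]{Mac}, its eigenvalue is a fixed positive constant times
\[
\prod_{j=1}^N\prod_{i=1}^{\lambda_j}\frac{N-j+1+\alpha(i-1)}{N-j+\alpha i}=\prod_{j=1}^N\frac{2(N-j)+1+\lambda_j}{2(N-j)+1}.
\]
The integral operator therefore equals $\kappa D_+$ for some $\kappa>0$.

Put $Y=(w_1,w_1,\dots,w_N,w_N)$ in \eqref{defS}. We get
\[
\mathcal S\,\Omega(X,\bm w)^{-1}=\kappa\,\Omega(X,\bm w)^{-2}D_+\Omega(X,\bm w)=\kappa D_-\Omega(X,\bm w)^{-1}.
\]
The second equality holds because $\Omega(X,\bm w)$ has the form $\prod_i\varphi(w_i)$, and because
\[
\varphi^{-2}\left(c+w\tfrac{d}{dw}\right)\varphi=\left(c-w\tfrac{d}{dw}\right)\varphi^{-1}
\]
for any constant $c$. Insert $\Omega(X,\bm w)^{-1}=\sum_\mu(-1)^{|\mu|}s_\mu(X)s_{\mu'}(\bm w)$ and compare coefficients of $s_{\mu'}(\bm w)$. Since conjugation reverses dominance, \eqref{tri} follows.

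\smallskip
\emph{Step 3: a large subspace of $\mathcal C$.} Let $U\subseteq\Sym$ be the orthogonal complement of the kernel of $\Sym\to\Lambda/J_{2,b+1}$. It is graded, and it has dimension $\binom Na$ by Lemma \ref{ci}.

Let $F\subseteq\Sym$ be the span of the coefficients of $\Omega(X,\bm y)^{-1/2}$ with respect to $y_1,\dots,y_b$. Then $F^\perp$ is the kernel of the homomorphism $p_n\mapsto-\frac12p_n(\bm y)$. This homomorphism sends the symmetric functions $g_n^{\theta}$ with $\theta=2$, which freely generate $\Sym$, to $(-1)^ne_n(\bm y)$. So $F^\perp$ is generated by those with $n>b$, and Lemma \ref{ci} gives $U\subseteq F$. By \eqref{defS}, we obtain a linear map
\[
U\to\mathcal C,\qquad f\mapsto(\mathcal Sf)(x_1,\dots,x_a).
\]
It remains to show that this map is injective.

Suppose that $s_\mu$ occurs in an element of $U$. Then $s_\mu$ is nonzero in $\Lambda/J_{2,b+1}$. So $\mu$ has at most $a$ parts, and $\Delta^3s_\mu\notin(\bm x^\ell)$ by Proposition \ref{colon}. The antisymmetric polynomial $\Delta^3s_\mu$ thus contains a monomial with distinct exponents less than $\ell$. After a permutation of the variables, this monomial occurs in $\Delta^2\prod_jx_j^{\mu_j+a-j}$. Every monomial of $\Delta^2$ has degree at least $i(i-1)$ in $x_1,\dots,x_i$. Hence, for $i\le a$,
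\[
\sum_{j\le i}(\mu_j+a-j)+i(i-1)\le\sum_{j\le i}(\ell-j).
\]
This gives $\mu_i\le N-i$, and so $\mu'_j\le N-j$ for $j\le N$. In particular, the diagonal coefficient in \eqref{tri} is nonzero.

Now let $0\ne f\in U$ be homogeneous, and choose $\mu$ maximal in dominance order such that $s_\mu$ occurs in $f$. Then $s_\mu$ occurs in $\mathcal Sf$. It survives the restriction to $a$ variables, since $\mu$ has at most $a$ parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{laughlin}]
(1) Take $k=1$ and $M=m-2$ in Theorem \ref{main}. Then $L=a+h_A$ and $S_{1,a,L}(q)=q^{a(a-1)}\qb{L}{a}$. This gives the first bound, and the second follows from \eqref{swap}.

(2) We may assume that $h_A\ge0$. The hypothesis then gives $b\ge a$ and $mb\ge h_A$. Write
\[
\Psi=\Delta(\bm x)^m\Delta(\bm y)^m\prod_{i,j}(x_i-y_j)^m.
\]
By Proposition \ref{colon} with $M=m$, the image of $\Delta^m\Lambda$ modulo $(\bm x^\ell)$ is identified with $\Lambda/J_{\lceil m/2\rceil,h_A+1}$, and $\Lambda^{\le h_A}$ maps onto it. Let $\phi$ be a nonzero functional on this quotient. By Proposition \ref{powers}, the symmetric polynomial $f(\bm y):=\phi(\prod_{i,j}(x_i-y_j)^m)$ is nonzero. By Lemma \ref{positive}, $\Delta^mf$ contains a monomial with all exponents at least $\ell$. So $\phi$ does not kill every column, and the columns span the image.

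(3) It is enough to show that $E(q)$ equals one of the two bounds. For $m=2$ we have $N_\phi+1=2N-1$. By \eqref{swap} we may assume that $\ell<N$, and then Theorem \ref{main} (3) applies.

For $m=3$ we have $h_A+h_B=a+b$, so by \eqref{swap} we may assume that $h_A\le b$. If $h_A=b$, then part (1) and Proposition \ref{cube} give $E(q)=\qb{N}{a}$. Thus the columns span the image of $\Delta^3\Lambda$ modulo $(\bm x^\ell)$. Lowering $\ell$ with $a$ and $b$ fixed replaces this image by a quotient and admits more columns. So the columns span for all $h_A\le b$.
\end{proof}

\section{Conclusion and open questions}

In a large system, a Jastrow factor has just one effect on the orbital level counting of a Read--Rezayi state, apart from a shift of degree: it replaces $\ell$ by $\ell-\lceil M/2\rceil(a-1)$. Near the equator, where $\ell$ is about $N_\phi/2$, the truncations on the two sides of the cut interact. We have resolved this interaction only for $M=0$ and for the Laughlin state with $m=3$. The following prediction of \cite{HCRB} is therefore still open.

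\smallskip
\emph{For $m\ge4$, does $E(q)$ equal the smaller bound in Theorem \ref{laughlin} whenever the two bounds are comparable coefficientwise?}
\smallskip

For the sectors with $\ell\approx ma$, Theorem \ref{laughlin} (2) covers $a$ up to about $N/3$, so the unresolved range is roughly $N/3<a\le N/2$. The proof of Proposition \ref{cube} uses that $D_+$ has order one in each variable, and this is special to $m=3$. One may also ask for an analogue of Theorem \ref{hilbert} for other clustering conditions, such as those of the Gaffnian state.

\end{document}
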